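# Quantum Black Hole on the Half-Line in the Generalized Uncertainty Principle Framework

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Wheeler–DeWitt equation of the Schwarzschild and Reissner–Nordström black holes with a minimal length $\ell$, keeping the throat radius positive. The known mass spectrum of this model was obtained by letting the radius run over the whole real line. On the half-line the levels are the zeros of a ${}_3F_2(1)$ series. They follow from the known formula by a shift $n\to n+\delta_n$ that does not vanish for large holes and approaches its limit only as $1/\ln n$. For the Schwarzschild hole we determine the shift uniformly in $\ell$: it passes from $1/6$ to $1/2$ at a new mass scale $\ell^{-3}$. We also obtain the entropy, temperature and heat capacity defined by counting these levels.

## 1 Introduction

Bekenstein's proposal of a discrete horizon area [1] and Hawking's discovery of black hole radiation [2] made the mass spectrum of a black hole a basic question for quantum gravity. Louko and Mäkelä [3] derived such a spectrum canonically. Their variable is the radius $a>0$ of the wormhole throat, and their large levels obey $M^2\simeq2n+\text{const}$ in Planck units. Charge and rotation were added in [3–5].

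Many approaches to quantum gravity also suggest a minimal length, often modelled by the generalized uncertainty principle (GUP) of Kempf, Mangano and Mann [6]. Bina, Jalalzadeh and Moslehi [7] combined the two ideas. Following [8], they wrote the throat equation as an oscillator. From the spectrum of the deformed oscillator [6,9] they found that the mass grows linearly with $n$, and they also computed a temperature and an entropy. Later work changed the deformation [10] or its realization [11], and revisited the entropy [12]. Recently Jalalzadeh and Moradpour [13] applied a GUP with maximal momentum to a different pair of reduced variables and found a finite Bohr–Sommerfeld spectrum.

The oscillator form allows the radius to be negative. This is not a small error, because the singularity $a=0$ is a turning point of the classical motion. Removing the error is not straightforward, since a GUP forbids sharply localized states. Walls in GUP quantum mechanics have been discussed for boxes [14], and the throat has been studied numerically on the half-line in polymer quantization [15]. To our knowledge, the GUP throat equation has not been solved on its physical domain.

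In section 2 we review the model. In section 3 we construct the representations of the GUP with a positive radius and show that the true levels interlace those of [7]. In section 4 we derive the exact quantization condition (13), the large-mass spectrum (19) and the uniform formula (21), and then the thermodynamics.

## 2 The Model

We set $\hbar=c=G=1$. At fixed charge $Q$ the throat Hamiltonian is $(p_a^2+a^2+Q^2)/2a$, and its value is the mass [3]. With the factor ordering of [7] and the wave function written as $U(a)/a$, the Wheeler–DeWitt equation is

$$
(P^2+X^2+Q^2)\,U=2M\,XU. \tag{1}
$$

Here $X=a>0$, $P=-i\,d/da$ and $U(0)=0$, and the norm is $\int_0^\infty a|U|^2da$. The Kerr–Newman equation of [5] separates into the same form, with a separation constant in place of $Q^2$.

The GUP replaces the canonical commutator by

$$
[X,P]=i(1+\ell^2P^2), \tag{2}
$$

where $\ell^2$ is the parameter $\sigma$ of [7]. Completing the square in (1) gives $[P^2+(X-M)^2]U=(M^2-Q^2)U$. If $X$ ranges over the whole line, this is the deformed oscillator, whose levels [6,9] are $M^2-Q^2=E(n)$ with $n=0,1,\dots$ and

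$$
E(z)=\ell^2(z+\nu)^2-\ell^{-2},\qquad \nu=\tfrac12+\sqrt{\tfrac14+g},\qquad g=\ell^{-4}=\nu(\nu-1). \tag{3}
$$

For $Q=0$ this is the mass formula of [7]. Note that $\nu>1$ and $E(n)>2n+1$.

## 3 Hilbert Space Representation on the Half-Line

### 3.1 Representation with a Positive Radius

In terms of the Cayley transform $V=(1-i\ell P)(1+i\ell P)^{-1}$, relation (2) reads $[X,V]=2\ell V$. As its precise meaning we take the exponentiated form

$$
e^{isX}Ve^{-isX}=e^{2i\ell s}V. \tag{4}
$$

We require $X$ to be self-adjoint and positive, $P$ to be maximal symmetric (as $-i\,d/da$ is on the half-line), and the pair to be irreducible.

Then $V$ or $V^{-1}$ is an everywhere defined isometry. The second would lower $X$ indefinitely, so it is $V$. The range of $V^m$ lies in the spectral subspace $X\ge2m\ell$, so these ranges have zero intersection. By the Wold decomposition, the Hilbert space is the orthogonal sum of the spaces $V^m\ker V^*$. The space $\ker V^*$ is invariant under $e^{isX}$, and irreducibility makes it one-dimensional. Hence there is an orthonormal basis $e_0,e_1,\dots$ with

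$$
Xe_j=x_je_j,\qquad x_j=2\ell(j+\theta),\qquad Ve_j=e_{j+1}. \tag{5}
$$

The only free parameter is $\theta$. We take $0<\theta\le1$, so that no positive site of the lattice is omitted.

The domain of $P$ consists of the vectors $U=\frac12(1+V)\phi$ with $\phi$ square-summable. In components,

$$
U_j=\frac{\phi_j+\phi_{j-1}}2,\qquad (PU)_j=\frac{\phi_j-\phi_{j-1}}{2i\ell},\qquad \phi_{-1}=0. \tag{6}
$$

On the dense set $U=\frac14(1+V)^2\chi$ with $\chi$ finitely supported, both sides of (2) equal $iV\chi$. The local factorization (6) is familiar from lattice fermions with a tangent dispersion [16].

Now let $j$ run over all integers and drop the condition $\phi_{-1}=0$. The series $\sum_jU_je^{-ikx_j}$ then gives $X=i\partial_k$ and $P=\ell^{-1}\tan\ell k$ on $|k|<\pi/2\ell$, which is the representation of [6]. Our states are therefore states of [6] with no amplitude at nonpositive radius, and they inherit the bound $\Delta X\ge\ell$. The vectors $e_j$ lie outside the domain of $P$.

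### 3.2 The Mass Operator

On $\mathcal D=\operatorname{dom}P\cap\operatorname{dom}X$ define

$$
q_M[U]=\|PU\|^2+\sum_j(x_j^2-2Mx_j+Q^2)|U_j|^2. \tag{7}
$$

The form $q_0$ is closed and positive in the space with squared norm $2\sum_jx_j|U_j|^2$. It is densely defined there: a vector orthogonal to every $e_j+e_{j+1}$ has components proportional to $(-1)^j/x_j$, and these have infinite norm. Moreover $\mathcal D$ embeds compactly in this space.

Thus $q_0$ defines a self-adjoint mass operator, which is our realization of (1). Its spectrum is discrete, $0<M_0\le M_1\le\cdots$, and the number of levels below $M$ is the number of negative directions of $q_M$.

To see the undeformed limit, place the value $\phi_j$ at $a=x_j+\ell$ and interpolate linearly. Then $U_j$ and $i(PU)_j$ are the value and slope at $x_j$, and the interpolant vanishes at $a=\ell(2\theta-1)$. The choice $\theta=\frac12$ puts the wall exactly at the singularity.

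For this choice $M_n$ tends to the undeformed level as $\ell\to0$. Indeed, sampling smooth functions of compact support gives the upper min–max bound. For the lower bound, weight the sums by $2\ell$. If $q_0$ stays bounded, the interpolants are bounded in $H^1$, they differ from the step functions $U_j$ by $O(\ell)$ in $L^2$, and $\|XU\|$ is bounded. A subsequence therefore converges in the weighted norm to a function vanishing at $a=0$, and the form is lower semicontinuous along it.

### 3.3 Comparison with the Whole Line

Consider (7) with $j\in\mathbb Z$ and $M>0$. In the variable $k$ its domain is $H^1_0$, by Hardy's inequality. Multiplication by $e^{ikM}$ removes the displacement of $X$, so its eigenvalues are $E(n)-M^2+Q^2$.

On the subspace $\phi_{-1}=0$, which has codimension one, this form is the direct sum of our form and a form on the sites $j\le-1$. The latter is positive definite, because $x_j\le0$ there. The half-line form thus has as many negative directions as the whole-line form, or one fewer. Therefore

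$$
M_n^2-Q^2=E(n+\delta_n),\qquad 0\le\delta_n\le1. \tag{8}
$$

In particular no state is extremal. It remains to find $\delta_n$.

## 4 Quantum Black Hole with the Generalized Uncertainty Relation on the Half-Line

Define

$$
R=\sqrt{M^2-Q^2+\ell^{-2}},\qquad \alpha=\theta+\frac{R-M}{2\ell},\qquad \beta=\theta-\frac{R+M}{2\ell},\qquad N=\alpha-\beta=\frac R\ell. \tag{9}
$$

At a level, $N=n+\nu+\delta_n$. We need only consider $N\ge\nu$, where $M$ and $R$ both exceed $\ell$ and so $\beta<0$.

We also assume $\alpha\notin\{0,-1,-2,\dots\}$. This always holds if $\ell|Q|\le1$, and in particular for the Schwarzschild hole. For larger charges it excludes finitely many values of $M$.

Put $\phi_j=(-1)^jw_j$ and $p_j=(j+\alpha)(j+\beta)$. Since $\|\phi\|^2=\|U\|^2+\ell^2\|PU\|^2$, the form (7) becomes

$$
\ell^{-2}q_M=\sum_{j\ge0}\left[p_j|w_j-w_{j-1}|^2+g|w_j|^2\right]. \tag{10}
$$

Call $w$ admissible if $w_j$ and $j(w_j-w_{j-1})$ are square-summable, and consider the recurrence

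$$
v_{j+1}-v_j=g\,w_j,\qquad v_j=p_j(w_j-w_{j-1}),\qquad j\ge0. \tag{11}
$$

For two admissible sequences, $v_j\tilde w_j/j$ is summable, so boundary terms at infinity vanish along a subsequence. Hence the eigenstates are exactly the nonzero admissible solutions of (11) with $w_{-1}=0$.

With $w_{-1}$ left free, an admissible solution is unique up to a factor. If no $p_j$ vanishes, this holds because the constant Wronskian $v_j\tilde w_j-\tilde v_jw_j$ must be zero. If $p_{j_0}=0$, then $j_0=-\beta$ and $v_{j_0}=0$. A nonzero $w_{j_0}$ would make $|w_j|$ increase, so $w_j=0$ for $j\ge j_0$, and $w_{j_0-1}$ determines the rest.

Equation (11) is the discrete Chebyshev equation of degree $\nu-1$ [17]. Its Rodrigues formula, continued to noninteger degree, suggests

$$
w_j=\sum_{m\ge0}c_mf_{j+1+m},\qquad c_m=\frac{(\nu)_m}{m!},\qquad f_k=\frac{(\alpha)_k(\beta)_k}{\Gamma(\alpha+\nu+k)\Gamma(\beta+\nu+k)}. \tag{12}
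$$

To verify this, set $c_{-1}=0$ and use $mc_m=(m+\nu-1)c_{m-1}$ together with $p_kf_k=(k+\alpha+\nu)(k+\beta+\nu)f_{k+1}$. They give

$$
\big[p_j(c_m-c_{m-1})-(\nu-1)mc_m\big]f_{j+m}=c_mp_{j+m}f_{j+m}-c_{m-1}p_{j+m-1}f_{j+m-1}.
$$

Since $f_k=O(k^{-2\nu})$, the right side telescopes to zero. Thus $v_j=-(\nu-1)\sum_mmc_mf_{j+m}$, and taking a difference gives (11).

The solution is admissible, because $w_j=O(j^{-\nu})$ and $v_j=O(j^{1-\nu})$. It is also nonzero: either the terms have a fixed sign for large $j$, or $\beta=-j_0$ and $w_{j_0-1}=f_{j_0}\ne0$. Consequently the levels are simple, and they are exactly the roots of $w_{-1}=0$:

$$
\boxed{\;D(M)\equiv\frac{{}_3F_2(\nu,\alpha,\beta;\ \alpha+\nu,\beta+\nu;\ 1)}{\Gamma(\alpha+\nu)\,\Gamma(\beta+\nu)}=0.\;} \tag{13}
$$

The wave functions are given by (6) and (12). A secular function of the same type occurs for a different Jacobi matrix in [18].

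The inequalities in (8) are strict. Otherwise $M$ would be a level of both problems, and by uniqueness the whole-line eigenvector would have $w_{-1}=0$. Its part on $j\le-1$ would then be null for a positive definite form, and so vanish. The recurrence at $j=-1$ would give $\alpha\beta w_0=0$, and (11) would force $w=0$. In particular, every Schwarzschild level of [7] is strictly too low.

### 4.1 The Spectrum at Large Mass

We first turn (13) into a formula for $\delta_n$. Let $\mathbf F(x)={}_2F_1(\alpha,\nu;\alpha+\nu;x)/\Gamma(\alpha+\nu)$ and treat $\beta$ as an independent parameter. For $\beta>0$, Euler's beta integral gives

$$
D=\frac1{\Gamma(\beta)\Gamma(\nu)}\int_0^1x^{\beta-1}(1-x)^{\nu-1}\mathbf F(x)\,dx=-\frac{\Gamma(1-\beta)}{2\pi i\,\Gamma(\nu)}\oint(-x)^{\beta-1}(1-x)^{\nu-1}\mathbf F(x)\,dx.
$$

The loop starts and ends at $1$ and encircles $0$ counterclockwise. It continues $D$ to $\beta<0$. Since $\beta+\nu-1<\min(\alpha,\nu)$, we can open the loop onto the cut $x>1$:

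$$
D=-\frac{\Gamma(1-\beta)}{\pi\Gamma(\nu)}\operatorname{Im}\left[e^{-i\pi(\beta+\nu)}\int_1^\infty x^{\beta-1}(x-1)^{\nu-1}\mathbf F(x+i0)\,dx\right]. \tag{14}
$$

With $y=1-1/x$ and $\psi=\Gamma'/\Gamma$, the logarithmic connection formula [19, Eq. 15.8.11] reads

$$
\mathbf F(x+i0)=\frac{x^{-\alpha}}{\Gamma(\alpha)\Gamma(\nu)}\sum_{k\ge0}\frac{(\alpha)_k(1-\nu)_k}{k!^2}\,y^k\big[i\pi-\ln y+2\psi(k+1)-\psi(\alpha+k)-\psi(\nu-k)\big],
$$

where integer $\nu$ is understood as a limit. The remaining measure in (14) is $y^{\nu-1}(1-y)^{N-\nu}dy$. The integrated absolute values of the terms are $O(k^{\beta-2}\ln k)$, so we may integrate term by term. The integral in (14) then equals $\Gamma(N-\nu+1)\,\mathcal J/[\Gamma(\alpha)\Gamma(N+1)]$, where

$$
\mathcal J=(\Lambda+i\pi)\Sigma(0)-\Sigma'(0),\qquad \Lambda=\psi(N+1)-\psi(\alpha)-2\psi(\nu)-2\gamma, \tag{15}
$$

$$
\Sigma(\epsilon)=\sum_{k\ge0}\frac{(\alpha+\epsilon)_k(\nu+\epsilon)_k(1-\nu+\epsilon)_k}{(1+\epsilon)_k^2\,(N+1+\epsilon)_k}, \tag{16}
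$$

and $\gamma$ is Euler's constant. At a level we have $\beta+\nu=\alpha-n-\delta_n$. Wherever $\mathcal J\neq0$, condition (13) therefore becomes

$$
\delta_n\equiv\alpha-\frac1\pi\arg\mathcal J\pmod 1. \tag{17}
$$

As a check, at $\nu=1$ both (13) and (17) reduce to $\psi(\alpha)=\psi(\beta)$.

For $|\epsilon|\le\frac12$ and $|\alpha|+1\le a_0$, the ratio of consecutive terms in (16) satisfies

$$
\left|\frac{\alpha+k+\epsilon}{N+1+k+\epsilon}\left[\frac{k+\epsilon}{k+1+\epsilon}-\frac g{(k+1+\epsilon)^2}\right]\right|\le\frac{a_0+k}{\operatorname{Re}N+k}+\frac{4a_0\,g}{(k+1)\operatorname{Re}N}. \tag{18}
$$

Suppose that $\alpha$ and $g/\operatorname{Re}N$ stay bounded while $\operatorname{Re}N\to\infty$. By Raabe's test, the series is then dominated by one fixed convergent series. Factoring out the first ratio gives $\Sigma(\epsilon)=1+O((1+g)/\operatorname{Re}N)$, and Cauchy's estimate gives the same bound for $\Sigma'(0)$.

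Now fix $\ell$, $Q$ and $\theta$, and define

$$
L(x)=\ln x-\psi(\theta)-2\psi(\nu)-2\gamma .
$$

As $n\to\infty$ we have $\alpha=\theta+O(1/n)$, $\Lambda=L(n)+O(1/n)$ and $M_n=\ell N+O(1/n)$. The integer left open in (17) is fixed by (8), and we obtain

$$
\boxed{\;M_n=\ell\left[n+\nu+\theta-\frac1\pi\arctan\frac\pi{L(n)}\right]+O(1/n).\;} \tag{19}
$$

The whole-line formula gives $\ell(n+\nu)+O(1/n)$. For a wall at the singularity it is therefore asymptotically wrong by half a level spacing, and it misses a term of order $1/\ln n$.

### 4.2 The Schwarzschild Spectrum for Arbitrary Minimal Length

Formula (19) is not uniform as $\ell\to0$. For $Q=0$ and $\theta=\frac12$ we now derive one that is. For $\lambda>0$ define

$$
I_0=\int_0^\infty e^{-\frac\lambda2(t-\tanh t)}\frac{dt}{\cosh t},\qquad I_c+iI_s=\int_0^{\pi/2}e^{\frac{i\lambda}2(\tan t-t)}\frac{dt}{\cos t},
$$

$$
\Phi(\lambda)=\frac1\pi\arctan\frac{I_c}{I_0+I_s}. \tag{20}
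$$

In the variable $y=\tan t-t$, the integrals $I_c$ and $I_s$ are the cosine and sine transforms of $\cos t/\sin^2t$. The $y$-derivative of this function is $-\cos^2t\,(1+\cos^2t)/\sin^5t$, so the function is decreasing and strictly convex. Both transforms are therefore positive, and $0<\Phi<\frac12$.

As $\lambda\to0$, $I_c$ diverges while $I_0+I_s\to\pi$, so $\Phi\to\frac12$. As $\lambda\to\infty$, the cubic endpoint $t=0$ dominates and $I_c+iI_s\sim e^{i\pi/6}I_0$, so $\Phi\to\frac16$. Thus $\Phi$ is continuous on $[0,\infty]$. We will prove that

$$
\boxed{\;\lim_{n\to\infty}\ \sup_{\ell>0}\left|\delta_n-\Phi\!\left(\frac1{\ell^3\sqrt{E(n)}}\right)\right|=0.\;} \tag{21}
$$

By (8), $M_n\to\infty$ and $M_n^2/E(n)\to1$, both uniformly in $\ell$. So take any sequence of pairs $(n,\ell)$ with $n\to\infty$ along which $\lambda=1/(\ell^3M_n)$ has a limit $\lambda_*\in[0,\infty]$. It suffices to show that $\delta_n\to\Phi(\lambda_*)$.

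**Finite limit.** Here $(R/M)^2=1+\lambda^{2/3}M^{-4/3}\to1$. Hence $g/N\to\lambda_*$ and $\alpha\to\frac12+\lambda_*/4$, and the bound (18) applies.

If $\lambda_*=0$, then $\Sigma\to1$ and $\Lambda\ge\ln(N/\nu^2)-O(1)\to\infty$. Thus $\arg\mathcal J\to0$ and $\delta_n\to\frac12$.

If $\lambda_*>0$, then $\nu\to\infty$. Dominated convergence gives, with $\alpha$ and $\lambda$ at their limits,

$$
\mathcal J\to\sum_{k\ge0}\frac{(\alpha)_k(-\lambda)^k}{k!^2}\big[i\pi-\ln\lambda-\psi(\alpha+k)+2\psi(k+1)\big]=\int_0^{\infty e^{3\pi i/4}}e^{\lambda u}u^{\alpha-1}(1+u)^{-\alpha}du.
$$

The two expressions are the standard series and integral for $\Gamma(\alpha)$ times Tricomi's function with parameters $(\alpha,1)$ and argument $\lambda e^{-i\pi}$ [19, Eqs. 13.2.9 and 13.4.4].

Deform the path so that it runs along the upper side of the real axis to $-\frac12$ and then vertically. On the two pieces put $u=\frac12(\tanh t-1)$ and $u=\frac12(i\tan t-1)$. The integral becomes $e^{i\pi\alpha-\lambda/2}(I_0+I_s-iI_c)$. Equations (17) and (8) now give $\delta_n\to\Phi(\lambda_*)$.

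**Infinite limit.** Now $\ell\to0$. Put

$$
h=\frac\nu2,\qquad A=\alpha-\tfrac12,\qquad B=\tfrac12-\beta,\qquad d_-=h-A,\qquad d_+=B-h,\qquad r^3=\tfrac12(h+A)d_+ .
$$

From (9), $AB=h(h-\frac12)$, $d_++d_-=M/\ell$ and $A\to\infty$. The first relation gives $d_-=h(d_++\frac12)/(h+d_+)$. It follows that $d_+\asymp M/\ell$, $d_-\asymp\min(h,d_+)$, and eventually $d_-<d_+$.

Since $h\asymp\ell^{-2}$, both $d_+^2/h\asymp M^2$ and $h^2/d_+\asymp\lambda$ diverge. As $r^3\asymp hd_+$, this implies

$$
\sqrt h+\frac{d_+}h\ll r\ll d_- . \tag{22}
$$

The series (13) has the Mellin–Barnes representation

$$
D=\frac{\Gamma(1-\beta)}{\Gamma(\alpha)\Gamma(\nu)}\int_{c-i\infty}^{c+i\infty}\frac{\Gamma(-s)\Gamma(\nu+s)\Gamma(\alpha+s)}{\Gamma(\alpha+\nu+s)\Gamma(1-\beta-s)\Gamma(\beta+\nu+s)}\,\frac{ds}{2\pi i},\qquad-\alpha<c<0.
$$

This follows by closing the contour to the right, since the integrand is $O(|s|^{-\nu-1})$ away from its poles. Put $s=u-h$ and use the reflection formula. At a level, the integrand becomes $(-1)^nG(u)[\cos\pi\delta_n+\sin\pi\delta_n\tan\pi(u-d_-)]$, where

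$$
G(u)=\frac{\Gamma(h+u)\,\Gamma(h-u)\,\Gamma(d_++\frac12-u)}{\Gamma(d_-+\frac12-u)\,\Gamma(h+A+\frac12+u)\,\Gamma(h+B+\frac12-u)} .
$$

Move the line to $u=u_0+i\tau$, where $u_0$ is the fractional part of $d_-$. It crosses the poles $u=d_--\frac12-j$, $j\ge0$, that exceed $u_0$. The condition $D=0$ becomes

$$
\cos\pi\delta_n\int_0^\infty\!\operatorname{Re}G\,d\tau=\sin\pi\delta_n\left[\int_0^\infty\!\operatorname{Im}G\,\tanh\pi\tau\,d\tau+\sum_{\text{poles}}G(u)\right]. \tag{23}
$$

All the estimates we need come from the rational function

$$
\varrho(u)=\frac{G(u+\frac12)}{G(u-\frac12)}=1+\frac{h(h-\frac12)+(d_++d_-)u-(2h+1)u^2}{(h-\frac12-u)(h+A+u)(d_+-u)}. \tag{24}
$$

Since $\psi(z+\frac12)=\ln z+O(z^{-2})$, we have $G'/G=\ln\varrho+O(|d_--u|^{-2})$, both for $u=O(r)$ and in the strip $0\le\operatorname{Re}u\le2$.

*(i) Local limit.* By (22), $r[\varrho(ry)-1]\to-y^2$. Hence $G(ry)/G(0)\to e^{-y^3/3}$, uniformly on compact sets of complex $y$.

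*(ii) Tail of the sum.* For real $r\le u\le d_-$, the numerator in (24) is eventually at most $-hu^2$, and the denominator lies in $(0,4hr^3]$. Thus $0\le\varrho\le1-u^2/4r^3$. Together with (i), this shows that the sum in (23), divided by $rG(0)$, tends to $\int_0^\infty e^{-y^3/3}dy$.

*(iii) Bound in the strip.* At $u=i\tau$ with $\tau>0$, the numerator in (24) has argument between $0$ and $\arctan(d_+/\tau)$. The reciprocal of the denominator has argument

$$
\arctan\frac\tau{h-\frac12}-\arctan\frac\tau{h+A}+\arctan\frac\tau{d_+}.
$$

The sum of these arguments lies in $(0,\pi)$, so $\operatorname{Im}\ln\varrho>0$. Hence $\partial_\tau\ln|G(i\tau)|\le C/(d_-^2+\tau^2)$. Also $|\varrho|\le C$ in the strip, so $|G|\le CG(0)$ throughout it.

*(iv) Tail of the integral.* Let $\omega=1/(\varrho-1)$, so that $G(u)=\omega(u+\frac12)[G(u+1)-G(u)]$. Fix $Y\ge3$, and let $\mathcal C$ be the vertical half-line rising from $u_Y=u_0+iYr$. Cauchy's theorem gives

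$$
\int_{\mathcal C}G(u)\big[1+\omega(u+\tfrac12)-\omega(u-\tfrac12)\big]du=-\int_{u_Y}^{u_Y+1}\omega(u-\tfrac12)G(u)\,du .
$$

By (i) and (iii), the right side is $O(rG(0)/Y^2)$.

By (22), the poles of $\omega$ are $o(r)$. The function $\omega+u/(2h+1)$ is therefore analytic for $|u|\ge r$, including infinity, and it is $O(r)$ on $|u|=r$. By Cauchy's estimate, the bracket on $\mathcal C$ equals $1-(2h+1)^{-1}+O(r^2/\tau^2)$. Using (iii) again, we get $\limsup|\int_{\mathcal C}G\,du|/rG(0)\le C/Y$.

Replacing $\tanh\pi\tau$ by $1$ in (23) costs only $O(G(0))$. We divide (23) by $rG(0)$, pass to the limit, and let $Y\to\infty$. This gives

$$
\tan\pi\delta_n\to\frac{\int_0^\infty\cos(y^3/3)\,dy}{\int_0^\infty\big[e^{-y^3/3}+\sin(y^3/3)\big]dy}=\frac{\mathrm{Ai}(0)}{\mathrm{Bi}(0)}=\frac1{\sqrt3}.
$$

Hence $\delta_n\to\frac16$, and (21) is proved.

For small $\ell$ the spectrum thus has two scales. The change from $M\propto\sqrt n$ to $M\propto n$ found in [7] occurs at $M\sim\ell^{-1}$, and throughout that change $n$ must be replaced by $n+\frac16$. The shift moves towards $\frac12$ only at $M\sim\ell^{-3}$. Letting $\ell\to0$ first gives $M_n^2=2n+\frac43+o(1)$, which has the form found in [3].

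### 4.3 Black Hole Entropy with the Boundary Included

A spectrum alone does not fix an entropy. We adopt the usual assumption that the entropy is proportional to the level number [20], as is also done in [13]. The area law at $\ell=0$ fixes the normalization $S=8\pi n$.

Fix $\ell$, $Q$ and $\theta$. By (17), the function

$$
\mathcal N(M)=N-\nu-\alpha+\frac1\pi\arctan\frac\pi{\Lambda-\Sigma'(0)/\Sigma(0)}
$$

satisfies $\mathcal N(M_n)=n$ for all large $n$. By (18) it is analytic for large $M$ in the sector $|\arg M|<\pi/4$. With $L=L(M/\ell)$, we have there

$$
S=8\pi\mathcal N=8\pi\left[\frac M\ell-\nu-\theta+\frac1\pi\arctan\frac\pi L\right]+O(M^{-1}). \tag{25}
$$

Cauchy's estimates allow us to differentiate the remainder. The temperature $T=1/S'$ and the heat capacity $C=dM/dT$ are therefore

$$
T=\frac\ell{8\pi}\left[1+\frac\ell{M(L^2+\pi^2)}+O(M^{-2})\right],\qquad C=-\frac{8\pi M^2L^2}{\ell^2}\left[1+O(L^{-1})\right]. \tag{26}
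$$

The same prescription applied to the whole-line levels (3) gives

$$
T_{\rm line}=\frac{\ell R}{8\pi M},\qquad C_{\rm line}=-\frac{8\pi\ell M^2R}{1-\ell^2Q^2}. \tag{27}
$$

Both temperatures tend to $\ell/8\pi$, but the boundary supplies the leading correction. It changes the growth of $|C|$ from $M^3$ to $M^2\ln^2M$. It can also change the sign: (27) is positive when $\ell|Q|>1$, whereas (26) is negative at large mass for every charge.

The term $-\frac12\ln S_{BH}$ of [7,8] comes from a different prescription, based on an approximate oscillator partition function. We neither use nor test that prescription here.

## 5 Conclusion

We have quantized the black hole throat with a minimal length while keeping its radius positive. The irreducible representations form a one-parameter family, and the Wheeler–DeWitt equation reduces to a three-term recurrence with the exact quantization condition (13). The resulting levels interlace those of [7]. At large mass the difference is a finite fraction of the level spacing, with an inverse-logarithmic correction. For the Schwarzschild hole the shift is given, uniformly in the minimal length, by one function that connects the values $1/6$ and $1/2$. Under level counting, the boundary determines the heat capacity of large holes.

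These results concern the factor ordering of [7] and the Dirichlet condition at the singularity. Other orderings and boundary conditions, and a rate of convergence in (21), remain open.

## References

[1] J. D. Bekenstein, Lett. Nuovo Cimento **11**, 467 (1974).

[2] S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).

[3] J. Louko and J. Mäkelä, Phys. Rev. D **54**, 4982 (1996), gr-qc/9605058.

[4] J. Mäkelä and P. Repo, gr-qc/9708029.

[5] J. Mäkelä, P. Repo, M. Luomajoki and J. Piilonen, gr-qc/0012055.

[6] A. Kempf, G. Mangano and R. B. Mann, Phys. Rev. D **52**, 1108 (1995).

[7] A. Bina, S. Jalalzadeh and A. Moslehi, Phys. Rev. D **81**, 023528 (2010).

[8] O. Obregón, M. Sabido and V. I. Tkach, Gen. Rel. Grav. **33**, 913 (2001).

[9] L. N. Chang, D. Minic, N. Okamura and T. Takeuchi, hep-th/0111181.

[10] B. Majumder, arXiv:1105.5314.

[11] W. Yupanqui Carpio and O. Obregón, arXiv:2409.09181.

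[12] P. Bargueño and E. C. Vagenas, arXiv:1501.03256.

[13] S. Jalalzadeh and H. Moradpour, arXiv:2604.08953.

[14] P. Pedram, arXiv:1311.7243; P. Bosso, arXiv:2005.12258; W. S. Chung, G. Junker and H. Hassanabadi, arXiv:2402.17626.

[15] G. Kunstatter, J. Louko and A. Peltola, arXiv:0910.3625; G. Kunstatter and J. Louko, arXiv:1201.2886.

[16] R. Stacey, Phys. Rev. D **26**, 468 (1982); M. J. Pacholski, G. Lemut, J. Tworzydło and C. W. J. Beenakker, SciPost Phys. **11**, 105 (2021).

[17] A. F. Nikiforov, S. K. Suslov and V. B. Uvarov, *Classical Orthogonal Polynomials of a Discrete Variable* (Springer, 1991).

[18] F. Štampach, arXiv:2107.10694.

[19] *NIST Digital Library of Mathematical Functions*, Chapters 13 and 15.

[20] J. D. Bekenstein and V. F. Mukhanov, Phys. Lett. B **360**, 7 (1995); G. Kunstatter, Phys. Rev. Lett. **90**, 161301 (2003).
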